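\documentclass[a4paper,10pt]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\rr}{\mathbf{r}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\hgt}{ht}

\title[A Torelli theorem for wild actions]{Holomorphic differentials in positive characteristic and a Torelli theorem for wild actions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let a finite group $G$ act on a curve in characteristic $p$, with all lower ramification
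jumps smaller than $\sqrt{p/11}$. We prove that the $k[G]$-module of holomorphic
differentials determines the actions of the wild inertia groups on the completed local
rings, at all points that are not weakly ramified. For $p$-groups this classifies the
modules up to isomorphism. A version for covers given by equations $y^q-y=f$ holds in
every characteristic, and it recovers the small non-gaps at a wild Galois Weierstrass
point. The conclusion can fail when the jump is $p+2$.
\end{abstract}

\thanks{{\bf keywords:} Curves, Differentials, Modular representations, Wild ramification, Weierstrass semigroups.}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$, and let a finite group $G$
act faithfully on a smooth connected projective curve $X$ over $k$. The space
$V=H^0(X,\Omega_X)$ is a $k[G]$-module, and a problem going back to Hecke asks for its
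isomorphism class.

Chevalley and Weil \cite{CW} answered the question in the classical case. Tame and weak
ramification are treated in \cite{Kani}, \cite{Nakajima}, \cite{Kock}. Valentini and Madan
\cite{VM} solved it for cyclic $p$-groups, and Karanikolopoulos and Kontogeorgis \cite{KK}
for all cyclic groups. Bleher, Chinburg and Kontogeorgis \cite{BCK} reached all groups with
cyclic Sylow $p$-subgroups. For these groups the answer depends only on discrete data,
namely the genus, the ramification groups and the fundamental characters.

Much less is known when the Sylow subgroups are not cyclic. For odd $p$ the algebra $k[G]$
then has wild representation type, so there is no list of indecomposables in which to
expand $V$. Continuous parameters also appear. Bleher and Camacho \cite{BC} found them for
Klein four covers, and Garnek \cite{GarnekInd} proved that, for odd $p$, $m\geq2$ prime to $p$
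and $\alpha\notin\F_p$, the module of the curve $y_1^p-y_1=x^m$, $y_2^p-y_2=\alpha x^m$
determines $\alpha$. Yamamoto \cite{Yamamoto} has a related local result. On the other side,
Garnek \cite{Garnek1}, \cite{Garnek2} showed for generic $p$-group covers that $V$ is
determined by the genus and the actions of the inertia groups on the completed local rings.
This leaves the question of how much of these local actions is recorded in $V$.

Our aim is to show that, for small jumps, the wild local actions are recorded completely.
\begin{itemize}
\item Let $G$ be any finite group and suppose that every lower ramification jump $m$
satisfies $11m^2<p$. Then $V$ determines the action of the wild inertia group on the
completed local ring at every point that is not weakly ramified (Theorem \ref{th:all}).
\item For elementary abelian groups it is enough to bound the upper jumps. For covers given
locally by equations $y_i^q-y_i=f_i$ with pole order $m$ prime to $p$, it is enough that
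$11m^2<q$, whatever the characteristic (Theorem \ref{th:vector}).
\item For $p$-groups with jumps as in the first item, two curves have isomorphic modules
exactly when they have the same genus, the same $G$-set of ramified points, and the same
local actions at the points that are not weakly ramified (Theorem \ref{th:class}).
\end{itemize}
There is no restriction on the genus of $X/G$ or on the number of branch points, and no
genericity assumption. As an illustration, let $m\ge2$ be prime to $p$ with $11m^2<q$, and
consider the connected curves
\begin{equation}\label{eq:family}
 y_1^q-y_1=x^m,\qquad y_2^q-y_2=h(x),\qquad h\in xk[x],\ \deg h\leq m .
\end{equation}
The $k[\F_q^2]$-module $V$ determines the whole polynomial $h$, up to $x\mapsto\zeta x$ with
$\zeta^m=1$. Some bound on the jumps is needed, since we give a counterexample with jump
$p+2$. We do not determine the exact threshold.

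The proof uses numerical invariants $\kappa_\phi(V)$, one for each polynomial function $\phi$
on an elementary abelian group. They count homomorphisms from test modules into $V$, in the
spirit of Borne \cite{Borne} and of the $v$-functions of Wood and Yasuda \cite{WY}. The new
point is that test functions can be multiplied. This lets us compare the valuations that two
local actions induce on a polynomial ring. The comparison then uses the classical theory of
contact between plane branches, as in Abhyankar and Moh \cite{AM}.

Section \ref{sec:notation} defines the invariants, deduces the first two theorems from a
local proposition, and then proves that proposition. Section \ref{sec:weier} treats Weierstrass
semigroups. Section \ref{sec:pgroups} contains the classification for $p$-groups and the examples.

\section{Notation}\label{sec:notation}

Modules are $k[G]$-modules, possibly of infinite dimension. Projective and injective modules
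coincide. We write $M\sim M'$, and say that $M$ and $M'$ are \emph{stably isomorphic}, if they
become isomorphic after adding projective modules. If $M$ is stably isomorphic to a finite
dimensional module, then by the Krull--Schmidt--Azumaya theorem its stable class amounts to a
finite list of non-projective indecomposables. In particular cancellation holds among such
stable classes.

We denote by $X'$ a second curve with a faithful action of the same group. Objects attached to
$X'$ carry a prime.

\subsection{Fields and ramification}

For $P\in X$ let $\widehat\OO_P$ be the completed local ring, $\mm_P$ its maximal ideal and
$F_P$ its fraction field. Let $G_{P,i}$ be the lower ramification groups. We put
\[
 D_2(X)=\{P\in X: G_{P,2}\neq1\}.
\]
This is the set of points where the action is not weakly ramified. The \emph{wild action} at
$P$ is the action of $G_{P,1}$ on $\widehat\OO_P$. The wild actions at $P$ and $P'$ are
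\emph{isomorphic} if $G_{P,1}=G_{P',1}$ and some $k$-algebra isomorphism
$\widehat\OO_P\to\widehat\OO_{P'}$ commutes with this group.

For $Q\in X/G$ let $M_Q\subset\bigoplus_{P\mid Q}\Omega_{F_P}$ be the module of formal
differentials with at most simple poles. The next lemma passes from the curve to the local
rings. Decompositions of this kind are studied in \cite{Garnek1}, \cite{Garnek2}, and we need
only the following stable form.

\begin{lemma}\label{le:local}
Let $D\subset X$ be a finite nonempty $G$-stable set containing all ramified points, and let
$k[D]$ be its permutation module.
\begin{enumerate}
\item $H^0(X,\Omega_X(D))\sim\bigoplus_{Q\in D/G}M_Q$.
\item The dual $V^\vee$ is the quotient of a projective module by a submodule stably isomorphic to
$k[D]/k\oplus\bigoplus_{P\in D}\mm_P$.
\end{enumerate}
\end{lemma}

\begin{proof}
The curve $U=X\setminus D$ is affine and $G$ acts freely on it, so $\OO(U)$ contains an element of
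trace $1$. By Higman's criterion every $\OO(U)$-module with a compatible $G$-action is projective
over $k[G]$. Computing cohomology by principal parts, and using $H^1(X,\Omega_X(D))=0$ and Serre
duality, we get exact sequences
\begin{gather*}
0\to H^0(X,\Omega_X(D))\to \Omega(U)\oplus\bigoplus_{Q\in D/G}M_Q\to\bigoplus_{P\in D}\Omega_{F_P}\to0,\\
0\to k\to\OO(U)\oplus\bigoplus_{P\in D}\widehat\OO_P\to\bigoplus_{P\in D}F_P\to V^\vee\to0 .
\end{gather*}
The first one splits, which gives (1). In the second one we have
$\bigoplus\widehat\OO_P=k[D]\oplus\bigoplus\mm_P$. Since $\OO(U)$ is injective, the map $k\to\OO(U)$
extends to $k[D]$. Hence $(\OO(U)\oplus k[D])/k\cong\OO(U)\oplus k[D]/k$, which gives (2).
\end{proof}

In the rest of this section, except in Theorem \ref{th:all}, $q$ is a power of $p$ and
$G=\F_q^r$. Let $Q$ be a branch point. Let $K=k((1/x))$ be the completed field at $Q$, with
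valuation ring $\OO_K$, and put $L=L_Q=\prod_{P\mid Q}F_P$. By Artin--Schreier theory
\begin{equation}\label{eq:AS}
 L=K[y_1,\ldots,y_r]/(y_i^q-y_i-f_i),\qquad \sigma y=y+\sigma\quad(\sigma\in G),
\end{equation}
for some $f=(f_1,\ldots,f_r)\in K^r$.

\begin{definition}
The branch point $Q$ has \emph{level} $m$ if $p\nmid m$ and $f$ can be chosen so that the largest
pole order of the $f_i$ is $m$. For such a point we always use such an $f$.
\end{definition}

The characters of $G$ are $\mathrm{Tr}_{\F_q/\F_p}\circ\ell$, where $\ell$ is an $\F_q$-linear form.
The character of $\ell$ belongs to the equation $t^p-t=\ell(f)$. Its Swan conductor is therefore $m$
if $\ell$ does not kill the leading coefficient of $f$, and it is less than $m$ otherwise. So the
level is the highest upper jump, and the points above $Q$ lie in $D_2(X)$ exactly when $m\ge2$.
If $q=p$, every branch point has a level, because each $f_i$ can be put in standard form.

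Put $z=x^{1/q}$. Let $\deg_z$ be the negative of the valuation of an algebraic closure $\overline K$,
normalized by $\deg_z z=1$. We write $O(z^a)$ for an element of degree at most $a$. For $a\in L$ let
$\hgt(a)$ be the largest degree of the images of $a$ under the $K$-algebra maps $L\to\overline K$.
This function is $G$-invariant. For a real number $0\le N<q$ set
\[
 B_N=\{a\in L:\hgt(a)\leq N\}.
\]
This is an $\OO_K[G]$-module, and $B_N^G=\OO_K$.

\begin{lemma}\label{le:radius}
Let $Q$ have level $m<q$. Then $M_Q\cong B_{N_Q}$, where $N_Q$ depends only on the $G$-algebra $L$
and satisfies $q-m\leq N_Q<q$. The inertia group at $Q$ contains an $\F_q$-line.
\end{lemma}

\begin{proof}
Let $e_P$ and $d_P$ be the ramification index and different exponent above $Q$. Let $s$ be the mean of
the Swan conductors of the characters of $G$. The conductor--discriminant formula
\cite[VI.3]{Serre} gives $d_P-e_P+1=e_Ps$. The form $dx/x$ has order $d_P-e_P$ at $P$. Thus
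$a\,dx/x\in M_Q$ if and only if $\hgt(a)\leq qs$. It follows that
\[
M_Q=B_{N_Q}\,x^{m-1}\,dx/x,\qquad N_Q=q(s-m+1).
\]
The forms $\ell$ with conductor less than $m$ make up a proper $\F_q$-subspace. Hence
$m-m/q\leq s<m$, which gives the bounds. Every unramified character comes from this subspace, so its
annihilator lies in the inertia group.
\end{proof}

\subsection{Modules}

Let $k^G$ be the module of functions on $G$, with $(\tau\phi)(\sigma)=\phi(\sigma+\tau)$. The
polynomials of total degree less than $q$ in $k[T_1,\ldots,T_r]$ form a submodule of $k^G$. On this
submodule the map $\phi\mapsto\phi(y)\in L$ is $G$-equivariant. At a point of level $m$,
eq.~(\ref{eq:AS}) gives
\begin{equation}\label{eq:trivial}
 \hgt(\phi(y))\leq m\deg\phi .
\end{equation}
For $0\neq\phi\in k^G$ let $W_\phi=k[G]\phi$. Since $G$ is a $p$-group, $W_\phi$ contains the constant
function $1$.

\begin{definition}
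For a module $M$ define
\[
 \kappa_\phi(M)=\dim_k\mathrm{coker}\bigl(\Hom_G(W_\phi,M)\to M^G,\ \alpha\mapsto\alpha(1)\bigr).
\]
For $0\leq N<q$ let $\cS(N)\subset k^G$ consist of $0$ and of those $\phi$ for which there is a
$G$-map $\alpha:W_\phi\to B_N$ with $\alpha(1)=1$. For a point of level $m<q$ put $\cS_Q=\cS(N_Q)$.
\end{definition}

The number $\kappa_\phi$ is additive in direct sums and vanishes on injective modules, so it is a stable
invariant. The sets $\cS(N)$ do not depend on the choice of $x$ or $f$. For a polynomial $\phi$ of degree
less than $q$, the map $\psi\mapsto\psi(y)$ shows that
\begin{equation}\label{eq:suff}
 \hgt(\phi(y))\leq N\ \Longrightarrow\ \phi\in\cS(N).
\end{equation}

Choose a $K$-linear map $\lambda:L\to K$ such that
\begin{equation}\label{eq:lambda}
 \lambda(1)=1,\qquad \deg_z\lambda(a)\leq\hgt(a)\quad\text{for all }a\in L .
\end{equation}
For example, project to one factor $F_P$, expand in the basis $1,t,\ldots,t^{e_P-1}$ for a uniformizer
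$t$, and take the coefficient of $1$. Define
\[
 \Lambda:L\to K\otimes k^G,\qquad\Lambda(a)(\sigma)=\lambda(\sigma a).
\]
This map is $K[G]$-linear and is injective on $L^G=K$. It is therefore injective, and bijective by
dimension. Let $\iota$ be its inverse.

\begin{lemma}\label{le:linear}
We have $\cS(N)=\{\phi\in k^G:\iota(\phi)\in B_N\}$. In particular $\cS(N)$ is a submodule of $k^G$.
\end{lemma}

\begin{proof}
If $\iota(\phi)\in B_N$, take $\alpha=\iota|_{W_\phi}$. Conversely let $\alpha:W_\phi\to B_N$ satisfy
$\alpha(1)=1$. Since $N<q$, the map $\lambda\circ\alpha$ takes values in $\OO_K$. Extend it $k$-linearly to
$k^G$ and write it as $\psi\mapsto\sum_\tau c_\tau\psi(\tau)$ with $c_\tau\in\OO_K$. Then
$\Lambda\alpha(\psi)=\theta\psi$, where $\theta=\sum c_\tau\tau$. The augmentation of $\theta$ is $1$, so
$\theta$ is a unit of $\OO_K[G]$. Hence $\iota(\phi)=\theta^{-1}\alpha(\phi)\in B_N$.
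\end{proof}

\begin{lemma}\label{le:kappa}
Assume that every branch point $Q$ has a level $m_Q<q$. Let $\phi\neq0$ be a polynomial of degree at most $q-2$.
\begin{enumerate}
\item If $X\to X/G$ is ramified, then $\kappa_\phi(V)=\sum_Q\kappa_\phi(M_Q)$.
\item Suppose that $m_Q\deg\phi\leq2q-m_Q$. Then $\kappa_\phi(M_Q)=0$ if $\phi\in\cS_Q$, and
$\kappa_\phi(M_Q)=1$ otherwise.
\item If $X\to X/G$ is unramified and $\phi$ is a linear form, then $\kappa_\phi(V)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $D$ be the set of ramified points. By Lemma \ref{le:local}(1) it suffices to show that every $G$-map
$\alpha:W_\phi\to H^0(X,\Omega_X(D))$ lands in $V$. Extend $\alpha$ to a map from $k^G$ to the injective
module $\bigoplus_{P\in D}\Omega_{F_P}$. For $P\in D$ the functional $\mathrm{res}_P\circ\alpha$ on $k^G$ is
invariant under the inertia group. By Lemma \ref{le:radius} it is a linear combination of sums over cosets of an
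$\F_q$-line. Such sums vanish on polynomials of degree at most $q-2$.

(2) The image of $\Hom_G(W_\phi,B_{N_Q})$ in $\OO_K$ is an ideal. It contains $1/x$, because
$\psi\mapsto\psi(y)/x$ has values in $B_{N_Q}$ by (\ref{eq:trivial}) and Lemma \ref{le:radius}. It contains $1$
exactly when $\phi\in\cS_Q$.

(3) Let $Y=X/G$, of genus $g_Y$. The sheaf $\OO_X\otimes W_\phi$ descends to a vector bundle $\mathcal E$ on $Y$ of rank $2$
and degree $0$, with $h^0(\mathcal E)=\dim W_\phi^G=1$. By Riemann--Roch,
$\Hom_G(W_\phi,V)=H^0(Y,\Omega_Y\otimes\mathcal E^\vee)$ has dimension $2g_Y-1$. Both $V^G$ and the kernel
$\Hom_G(W_\phi/k,V)$ of evaluation at $1$ have dimension $g_Y$. So the cokernel has dimension $1$.
\end{proof}

For a linear form $u=\sum u_iT_i$ over $k$ write $u^{(q)}=\sum u_i^qT_i$. We say that equation (\ref{eq:AS}), of
level $m$, is \emph{$u$-normalized} if
\[
 f\in(xk[x])^r,\qquad u^{(q)}(f)=x^m .
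\]
This can be arranged whenever $u^{(q)}(f)$ has pole order $m$, hence for a general $u$. Indeed, take an
$m$-th root of $u^{(q)}(f)$ as the new $x$ and discard the regular part of $f$. The second step is allowed
because $a\mapsto a^q-a$ is onto on $\OO_K$.

The following proposition is proved in \S\ref{sec:comp}.

\begin{proposition}\label{pr:key}
Let $Q$ and $Q'$ be branch points of levels $m\geq m'$, where $m\geq2$ and $11m^2<q$. Let $\cT$ be the space of
polynomials $\phi$ with $m\deg\phi\leq2q-2m$.
\begin{enumerate}
\item $\cT\not\subset\cS_Q$.
\item Suppose that $\cS_Q\cap\cT=\cS_{Q'}\cap\cT$. Then $m=m'$. If both equations are $u$-normalized for the same
$u$, then $f'(x)=f(\zeta x)$ for some $\zeta$ with $\zeta^m=1$. In particular there is a $G$-equivariant
isomorphism $L_Q\cong L_{Q'}$ of topological $k$-algebras.
\end{enumerate}
\end{proposition}

Granting it, we can prove the two Torelli statements.

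\begin{theorem}\label{th:vector}
Let $G=\F_q^r$ act faithfully on $X$ and $X'$. Assume that every branch point of either cover has a level $m$
with $11m^2<q$. For $q=p$ this just says that every upper jump $m$ satisfies $11m^2<p$. If $V\sim V'$, then
there is a $G$-equivariant bijection $D_2(X)\to D_2(X')$ under which corresponding points have isomorphic wild actions.
\end{theorem}

\begin{proof}
We may assume that $X\to X/G$ is ramified. Linear forms lie in every $\cS_Q$, by (\ref{eq:trivial}) and
(\ref{eq:suff}). So $\kappa_u(V)=0$ for a linear form $u$, and Lemma \ref{le:kappa}(3) shows that the second
cover is ramified too. Hence
\begin{equation}\label{eq:sum}
 \sum_Q\kappa_\phi(M_Q)=\sum_{Q'}\kappa_\phi(M_{Q'})\qquad(\phi\neq0,\ \deg\phi\leq q-2).
\end{equation}
Remove pairs $Q,Q'$ with $L_Q\cong L_{Q'}$ from the two sides for as long as possible. We must show that only
points of level $1$ remain.

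Suppose that the largest remaining level is $m\geq2$. By symmetry we may assume that it occurs at a point $Q_0$ on the
left. Take $\cT$ as in Proposition \ref{pr:key}; its elements have degree at most $q-2$. By Lemmas
\ref{le:linear} and \ref{le:kappa}(2), each remaining term of (\ref{eq:sum}) is, as a function on $\cT$, the
characteristic function of the complement of a linear subspace. The subspaces are $\cS_Q\cap\cT$ on the left and
$\cS_{Q'}\cap\cT$ on the right.

Over an infinite field the characteristic functions of distinct linear subspaces are linearly independent: in a
relation, evaluate at a general point of a maximal subspace that occurs. So every proper subspace of $\cT$ occurs
equally often on the two sides. By Proposition \ref{pr:key}(1), there is a remaining $Q'$ with
$\cS_{Q_0}\cap\cT=\cS_{Q'}\cap\cT$. Then $L_{Q_0}\cong L_{Q'}$ by Proposition \ref{pr:key}(2), a contradiction.
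\end{proof}

\begin{theorem}\label{th:all}
Let $G$ be any finite group acting faithfully on $X$ and $X'$. Assume that at every point of either curve
$G_{P,i}=1$ for all $i\geq\sqrt{p/11}$. If $V\sim V'$, then there is a bijection $D_2(X)\to D_2(X')$ under which
corresponding points have isomorphic wild actions. If $G$ is a $p$-group, the bijection can be chosen $G$-equivariant.
\end{theorem}

\begin{proof}
The positive lower jumps at a point are congruent modulo $p$ \cite[IV.2, Prop.~11]{Serre}. So a wildly ramified point $P$ has a
single positive jump $m_P$, and $G_{P,1}$ is elementary abelian. Every nontrivial subgroup of $G_{P,1}$ has $m_P$ as its only
jump, in both numberings. Thus Theorem \ref{th:vector}, with $q=p$, applies to every elementary abelian $p$-subgroup $A$ of $G$.

Consider pairs $(A,\alpha)$, where $\alpha$ is an isomorphism class of faithful actions of $A$ on $k[[t]]$ that are
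not weakly ramified. Let $\nu(A,\alpha)$ be the number of fixed points of $A$ at which it acts through $\alpha$. Let
$\nu^*(A,\alpha)$ be the number of those that also satisfy $G_{P,1}=A$. By Theorem \ref{th:vector} the two curves have
the same function $\nu$. Now $\nu(A,\alpha)$ is the sum of the numbers $\nu^*(A_1,\alpha_1)$ with $A_1\supset A$ and
$\alpha_1|_A=\alpha$. By descending induction on $|A|$ the two curves have the same function $\nu^*$. This gives the bijection.

The group $G$ acts on the pairs by conjugation. If $G$ is a $p$-group and $H$ is the stabilizer of $(A,\alpha)$, then $H/A$ acts
freely on the points counted by $\nu^*(A,\alpha)$. Choose an $H$-equivariant bijection of these points for one pair in each
orbit, and extend it by $G$.
\end{proof}

\begin{remark}
The module $V$ is the cotangent space of the Jacobian. So both theorems apply as soon as the two Jacobians are related by a
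$G$-equivariant separable isogeny. No compatibility with the polarizations is needed.
\end{remark}

\subsection{Computations in $\cS_Q$}\label{sec:comp}

We now prove Proposition \ref{pr:key}. Let $Q$ have level $m\geq2$ with $11m^2<q$. Write $N=N_Q$, $\cS=\cS_Q$ and
$n=\lfloor N\rfloor$, so that
\[
 q-m\leq n\leq q-1 .
\]
The first step is a converse to (\ref{eq:suff}), up to one correction term.

\begin{lemma}\label{le:correction}
Let $\phi\in\cS$ be a nonzero polynomial with $m\deg\phi<2q$. Then there is $\psi\in W_\phi$ such that
$\hgt(\phi(y)-x\psi(y))\leq N$.
\end{lemma}

\begin{proof}
As in Lemma \ref{le:linear}, there is $\theta\in K[G]$ of augmentation $1$ with $\Lambda(\chi(y))=\theta\chi$ for all
polynomials $\chi$ of degree less than $q$. Write $\theta=\sum_ix^i\theta_i$ with $\theta_i\in k[G]$. Then $\theta_0$ is
a unit. By (\ref{eq:trivial}) and (\ref{eq:lambda}),
\begin{equation}\label{eq:theta}
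 \theta_i\chi=0\qquad\text{if } m\deg\chi<iq .
\end{equation}
Taylor's formula with Hasse derivatives gives $\theta_1\phi=\sum_\mu(\theta_1T^\mu)(0)\,\partial^{[\mu]}\phi$. By
(\ref{eq:theta}) only the terms with $m|\mu|\geq q$ occur. Therefore $\psi=\theta_0^{-1}\theta_1\phi$ satisfies $m\deg\psi<q$.
Using (\ref{eq:theta}) again, we have modulo $\OO_K\otimes W_\phi$
\[
 \Lambda\bigl(\phi(y)-x\psi(y)\bigr)=\theta\phi-x\theta\psi\equiv x\theta_1\phi-x\theta_0\psi=0 .
\]
By Lemma \ref{le:linear}, $\iota$ maps $\OO_K\otimes W_\phi$ into $B_N$.
\end{proof}

Assume from now on that the equation is $u$-normalized. Put $\rr(z)=(f_1^{1/q},\ldots,f_r^{1/q})$. Its entries lie in $zk[z]$
and have degree at most $m$, and $u(\rr)=z^m$. The $K$-algebra maps $L\to\overline K$ correspond to the solutions
$y\in\overline K^r$ of (\ref{eq:AS}), and these form a coset of $G$. Each solution has the form
\begin{equation}\label{eq:eps}
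 y=\rr(z)+\epsilon,\qquad\epsilon_i=y_i^{1/q}=O(z^{m/q}).
\end{equation}

Let $v$ be a linear form independent of $u$, and put $g=v(\rr)\in zk[z]$. For $0\neq\phi\in k[u,v]$ define an integer
$\delta(\phi)$ and a nonzero polynomial $\bar\phi\in k[c]$ by
\[
 \phi(z^m,g(z)+c)=z^{\delta(\phi)}\,\bar\phi(c)+\text{lower powers of }z .
\]
Then $\delta(\phi\psi)=\delta(\phi)+\delta(\psi)$ and $\overline{\phi\psi}=\bar\phi\,\bar\psi$. Factor
$\phi(z^m,v)=a(z^m)\prod_i(v-\eta_i)$ over $\overline K$, and call the $\eta_i$ the \emph{roots} of $\phi$. Gauss's lemma gives
\begin{equation}\label{eq:roots}
\begin{split}
 \delta(\phi)&=m\deg a+\sum_i\max\{0,\deg_z(g-\eta_i)\},\\
 \deg\bar\phi&=\#\{i:\deg_z(g-\eta_i)\leq0\}.
\end{split}
\end{equation}
Let $\mu_m$ be the group of $m$-th roots of unity, and write $g_\zeta(z)=g(\zeta z)$ for $\zeta\in\mu_m$. The substitution
$z\mapsto\zeta z$ extends to an automorphism of $\overline K$ that preserves degrees and permutes the roots of $\phi$.
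Finally, substituting $c=v-g(z)$ and giving $v$ the weight $m$, we find
\begin{equation}\label{eq:degree}
 \delta(\phi)\leq m\deg\phi\leq\delta(\phi)+m\deg_v\phi .
\end{equation}

\begin{lemma}\label{le:test}
Let $0\neq\phi\in k[u,v]$ satisfy $m\deg_v\phi<q$ and $m\deg\phi<2q$.
\begin{enumerate}
\item If $\delta(\phi)\leq n-1$, then $\phi\in\cS$.
\item If $n<\delta(\phi)\leq n+m$ and $\deg\bar\phi\geq2$, then $\phi\notin\cS$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b=\deg_v\phi$, and let $\beta$ be the coefficient of $z^m$ in $g$. Fix a solution $y$ as in (\ref{eq:eps}) and put
\[
 \tilde z=z\bigl(1+u(\epsilon)z^{-m}\bigr)^{1/m}=z\bigl(1+O(z^{m/q-m})\bigr),\qquad
 \gamma=(v-\beta u)(\epsilon)=O(z^{m/q}).
\]
Then $u(y)=\tilde z^m$ and $g(\tilde z)=g(z)+\beta u(\epsilon)+O(z^{m/q-1})$. Hence
$v(y)=g(\tilde z)+\gamma+O(z^{m/q-1})$. Substitute this in the definition of $\delta$. Since $m/q-m\leq-1$, we get for every nonzero
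$\psi\in k[u,v]$ with $\deg_v\psi\leq b$
\begin{equation}\label{eq:leading}
 \psi(y)=z^{\delta(\psi)}\bigl(\bar\psi(\gamma)+O(z^{bm/q-1})\bigr).
\end{equation}
The error term has negative degree. In particular $\hgt(\phi(y))\leq\delta(\phi)+bm/q<\delta(\phi)+1$, and (1) follows from (\ref{eq:suff}).

For (2), note that as $y$ runs over the solutions, $\gamma$ runs over a coset of the nonzero $\F_q$-subspace
$(v-\beta u)(G)$ of $k$. So it takes at least $q$ values, and their differences are nonzero constants. If $0\neq h\in k[c]$,
then $\deg_zh(\gamma)<0$ only when $\gamma$ is congruent to a root of $h$ modulo elements of negative degree. Therefore
\begin{equation}\label{eq:some}
 \deg h<q\ \Longrightarrow\ \deg_zh(\gamma)\geq0\text{ for some solution }y .
\end{equation}

Suppose that $\phi\in\cS$, and take $\psi$ from Lemma \ref{le:correction}. It lies in $k[u,v]$ and has $\deg_v\psi\leq b$.
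Since $\delta(\phi)>N$, (\ref{eq:leading}) and (\ref{eq:some}) show that the leading terms of $\phi(y)$ and $z^q\psi(y)$ must cancel
identically in $\gamma$. Thus $\psi\neq0$ and
\[
 \bar\psi=\bar\phi,\qquad\delta(\psi)=\delta(\phi)-q\leq m-1 .
\]
If the stabilizer of $g$ in $\mu_m$ has order $e_0>1$, then $g\in k[z^{e_0}]$ and all values of $\delta$ are multiples of $e_0$.
This is impossible, because $e_0$ is prime to $q$. So the $m$ polynomials $g_\zeta$ are distinct. They have no constant term, so
their differences have degree at least $1$.

By (\ref{eq:roots}), $\psi$ has at least two roots in $g+O(1)$, counted with multiplicity. It therefore has at least two in each
$g_\zeta+O(1)$. For $\zeta\neq1$ each of these contributes at least $1$ to $\delta(\psi)$. Hence $\delta(\psi)\geq2(m-1)>m-1$, a contradiction.
\end{proof}

We next compare two points $Q$, $Q'$ of the same level $m$, both $u$-normalized. They give polynomials $g,g'$ and functions
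$\delta,\delta'$ on $k[u,v]$. Put
\[
 w=\prod_{\zeta\in\mu_m}(v-g_\zeta(z)),\qquad w'=\prod_{\zeta\in\mu_m}(v-g'_\zeta(z)).
\]
Setting $z^m=u$, we regard $w$ and $w'$ as polynomials in $u,v$ of total degree $m$. By (\ref{eq:roots}), the leading form
of $w$ for $\delta$ is not constant, and neither is the leading form of $w'$ for $\delta'$.

\begin{lemma}\label{le:contact}
Suppose that $g'\neq g_\zeta$ for all $\zeta\in\mu_m$. Then there is a positive divisor $e$ of $m$ with the following properties.
\begin{enumerate}
\item Both $\Delta=\delta'(w)-\delta(w)$ and $\Delta'=\delta(w')-\delta'(w')$ are positive, and $\max\{\Delta,\Delta'\}\geq e$.
\item For every multiple $j\geq m^2$ of $e$ there is $\chi\in k[u,v]$ with $\deg_v\chi<m$ and $\delta(\chi)=\delta'(\chi)=j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replacing $g'$ by some $g'_\zeta$ changes neither $\delta'$ nor $w'$. So we may assume that $\rho=\deg_z(g-g')\geq1$ is the least of
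the numbers $\deg_z(g_\zeta-g')$. Let $g_{\geq\rho}$ and $g'_{\geq\rho}$ be the sums of the terms of degree at least $\rho$ in $g$ and $g'$.
Let $e_1$ and $e_1'$ be the orders of their stabilizers in $\mu_m$, and put $e=\max\{e_1,e_1'\}$.

(1) Minimality of $\rho$ and the ultrametric inequality give
\[
\deg_z(g'-g_\zeta)=\max\{\rho,\deg_z(g-g_\zeta)\}.
\]
There are exactly $e_1$ values of $\zeta$ with $\deg_z(g-g_\zeta)<\rho$. So (\ref{eq:roots}) gives $\Delta\geq e_1$. In the same way $\Delta'\geq e_1'$.

(2) Put $M=m/e$, and let $0\neq\chi\in k[u,v]$ have $\deg_v\chi<M$. If $\chi$ had a root $\eta$ with $\deg_z(g-\eta)<\rho$, then by
conjugation it would have at least $m/e_1\geq M$ distinct roots. The same applies to $g'$. So every root of $\chi$ satisfies
\[
\deg_z(g-\eta)=\deg_z(g'-\eta)\geq\rho .
\]
Let $h\in k[z^e]$ be one of the two truncations whose stabilizer has order $e$. Then $\deg_z(h-\eta)=\deg_z(g-\eta)$ for every root. Hence
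$\chi(z^m,h)\neq0$ and
\[
 \delta(\chi)=\delta'(\chi)=\deg_z\chi(z^m,h).
\]

The polynomial $h$ satisfies a monic equation of degree $M$ over $k[z^m]$. So the elements $\chi(z^m,h)$ are all the nonzero elements
of the ring $k[z^m,h]$, and their degrees divided by $e$ form a semigroup. For large $l$, the polynomials $\chi$ with $\deg_v\chi<M$ and
$\deg\chi\leq l$ form a space of dimension $M(l+1)-M(M-1)/2$. They give that many distinct elements of the semigroup in $[0,lM]$. The semigroup
therefore has at most $(M-1)(M-2)/2$ gaps. A semigroup with $d$ gaps contains every integer $\geq2d$, and (2) follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:key}]
Normalize the equation at $Q$ for a general $u$, and put $a=\lceil q/m\rceil$. Then $q<am<q+m$, so $u^a\in\cT$. For every solution
$y$ we have $\deg_zu(y)=m$. So for $0\neq\psi\in k[u]$ the degree of $x\psi(y)$ is not a multiple of $m$, and no such term can cancel the leading
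term of $u(y)^a$. Lemma \ref{le:correction} gives $u^a\notin\cS_Q$. This proves (1).

If $m'<m$, then
\[
am'<qm'/m+m'\leq q-q/m+m'\leq q-m'.
\]
So $u^a\in\cS_{Q'}$ by (\ref{eq:trivial}) and (\ref{eq:suff}). Hence the hypothesis of (2) forces $m=m'$.

Now let both equations be $u$-normalized, and suppose that $\rr'(z)\neq\rr(\zeta z)$ for all $\zeta\in\mu_m$. Choose a linear form $v$ that kills
none of the differences $\rr'(z)-\rr(\zeta z)$. It is independent of $u$, since $u$ kills all of them. Lemma \ref{le:contact} applies. By symmetry we may assume
\[
\Delta\geq\Delta',\qquad\text{so that}\quad\Delta\geq e\geq1 .
\]
Put $n'=\lfloor N_{Q'}\rfloor$. We construct a polynomial in $\cT$ that lies in exactly one of $\cS_Q$ and $\cS_{Q'}$. Both $\delta$ and $\delta'$ are at most $m^2$ on $w$ and $w'$,
and both $n-9m^2$ and $n'-9m^2$ are at least $m^2$. So Lemma \ref{le:contact}(2) supplies the factors $\chi$ required below.

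\smallskip
\noindent{\bf Case 1.} $n'-n\leq3\Delta$. Choose $\chi$ so that $\phi=\chi\,w^7w'^{\,2}$ satisfies $n'<\delta'(\phi)\leq n'+e$. Then
\[
 \delta(\phi)=\delta'(\phi)-7\Delta+2\Delta'\leq n'-4\Delta\leq n-1 .
\]

\noindent{\bf Case 2.} $n'-n>3\Delta$. Choose $\chi$ so that $\phi=\chi\,w^2$ satisfies $n<\delta(\phi)\leq n+e$. Then
\[
 \delta'(\phi)=\delta(\phi)+2\Delta\leq n+3\Delta\leq n'-1 .
\]

In both cases $m\deg_v\phi<10m^2<q$, and one of $\delta(\phi)$, $\delta'(\phi)$ is less than $q$. By (\ref{eq:degree}),
\[
m\deg\phi<q+10m^2\leq2q-2m .
\]
So $\phi\in\cT$, and Lemma \ref{le:test} applies at both points. In Case 1 the factor $w'^{\,2}$ makes the leading form of $\phi$ for $\delta'$ have degree
at least $2$. Thus $\phi\in\cS_Q$ and $\phi\notin\cS_{Q'}$. In Case 2 the factor $w^2$ plays this role for $\delta$, so $\phi\in\cS_{Q'}$ and $\phi\notin\cS_Q$.
Both cases contradict the hypothesis. Hence $\rr'(z)=\rr(\zeta z)$ for some $\zeta\in\mu_m$, and $f'(x)=f(\zeta^qx)$.
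\end{proof}

\section{Relation to Weierstrass semigroups}\label{sec:weier}

In characteristic zero, the work of Lewittes \cite{Lewittes} and of Morrison and Pinkham \cite{MP} ties the gaps at a Galois Weierstrass point to the
representation on $V$. This was extended to wild cyclic actions in \cite{KK}. We obtain a statement of this kind for non-cyclic groups, because the
modules $\cS(N)$ turn out to be Riemann--Roch spaces.

Let $G=\F_q^r$, and let $X\to X/G=\mathbb P^1$ be a \emph{Harbater--Katz--Gabber cover}. This means that exactly one point $P$ of $X$ is ramified.
Let $x$ be a coordinate on $\mathbb P^1$ with its pole under $P$, and let $\Sigma$ be the Weierstrass semigroup at $P$.

\begin{proposition}\label{pr:RR}
For every integer $0\leq a<|G|$ there is an isomorphism of $k[G]$-modules
\[
 H^0(X,\OO_X(aP))\cong\cS(aq/|G|).
\]
In particular the elements of $\Sigma$ smaller than $|G|$ depend only on the action on $\widehat\OO_P$.
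\end{proposition}

\begin{proof}
Let $A=\OO(X\setminus\{P\})$. For each class $i$ modulo $|G|$, choose $h_i\in A$ whose pole order is the least element of $\Sigma$ in that class, with
$h_0=1$. The $h_i$ form a $k[x]$-basis of $A$ and a $K$-basis of $L$. Their pole orders are distinct modulo $|G|$, so the coefficient of $h_0$ is a map
$\lambda$ that satisfies (\ref{eq:lambda}).

For this choice $\Lambda$ embeds $A$ in $k[x]\otimes k^G$, and the image contains all the invariants. As in Lemma \ref{le:local}, $A$ is injective. So
the image has a complement without invariants, and this complement is zero. Thus $\iota(k^G)\subset A$.

Put $N=aq/|G|$, so that $H^0(X,\OO_X(aP))=A\cap B_N$. By Lemma \ref{le:linear}, $\iota$ maps $\cS(N)$ into this space. Conversely, if $h\in A\cap B_N$, then
$\lambda(\sigma h)\in k[x]\cap\OO_K=k$ for all $\sigma$. So $\Lambda(h)$ lies in $k^G$, and hence in $\cS(N)$.
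\end{proof}

\begin{corollary}
Let $X$ and $X'$ be Harbater--Katz--Gabber covers satisfying the hypotheses of Theorem \ref{th:vector}, with $V\cong V'$. Then $\Sigma$ and $\Sigma'$ have the
same elements below $|G|$. If the level is at most $3$, then $\Sigma=\Sigma'$.
\end{corollary}

\begin{proof}
With $s$ as in the proof of Lemma \ref{le:radius}, the Riemann--Hurwitz formula reads $2g_X-1=|G|(s-1)$. If the level is $1$, then $V=0$ and both curves are
rational. Otherwise Theorem \ref{th:vector} and Proposition \ref{pr:RR} give the first claim.

The divisor of $dx$ is $(2g_X-2)P$, so $\Sigma$ is symmetric. It is therefore determined by $g_X$ and its elements below $g_X$. If the level is at most $3$, then
$s<3$ and $g_X\leq|G|$.
\end{proof}

\section{The case of a $p$-group}\label{sec:pgroups}

For $p$-groups we can give a complete set of invariants for the module of differentials.

\begin{theorem}\label{th:class}
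Let the $p$-group $G$ act faithfully on $X$ and $X'$. Assume that $11m^2<p$ for every lower jump $m$, or that $G$ is elementary abelian and $11m^2<p$ for every
upper jump $m$. Then $V\cong V'$ if and only if the following two conditions hold.
\begin{enumerate}
\item $X$ and $X'$ have the same genus.
\item There is a $G$-equivariant bijection between the sets of ramified points which takes $D_2(X)$ onto $D_2(X')$ and preserves the isomorphism class of the wild
action at every point of $D_2(X)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $D$ be the union of the ramified points and one free orbit. If $P\notin D_2(X)$, then $\mm_P$ is a free $k[G_P]$-module. Indeed, by \cite[Theorem 1.1]{Kock} the
maximal ideal of a weakly ramified Galois extension of local fields is free over the group ring of the base valuation ring. For arbitrary $P$, a normal basis
element in $\mm_P$ generates over that group ring a free submodule of finite codimension. So $\mm_P$ is stably isomorphic to a finite dimensional module.

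By Lemma \ref{le:local}(2), together with Schanuel's lemma and its dual, $V\sim V'$ is equivalent to
\begin{equation}\label{eq:stable}
 k[D]/k\oplus\bigoplus_{P\in D_2(X)}\mm_P\ \sim\ k[D']/k\oplus\bigoplus_{P'\in D_2(X')}\mm_{P'} .
\end{equation}
Condition (2) implies (\ref{eq:stable}). Projective modules over a $p$-group are free, so together with (1) it gives $V\cong V'$.

Conversely let $V\cong V'$. Then (1) is clear. Theorem \ref{th:all} or Theorem \ref{th:vector} matches $D_2(X)$ with $D_2(X')$ equivariantly, with isomorphic wild actions. Cancelling in
(\ref{eq:stable}) gives $k[D]/k\sim k[D']/k$. It remains to show that the two sets of ramified points are isomorphic $G$-sets. They have no free orbits, so by Burnside's theorem on marks it is
enough to recover $|D^H|$ for every subgroup $H\neq1$. We may assume that one of the covers is ramified, and then $p>11$.

We claim that $k[D]/k$ has exactly $\max\{|D^H|-1,0\}$ trivial summands as an $H$-module. If $P\in D^H$, then $k[D]/k\cong k[D\setminus\{P\}]$. The claim follows, since
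transitive permutation modules of a $p$-group are indecomposable.

Suppose that $D^H$ is empty. Let $I$ be the augmentation ideal of $k[H]$, and let $E\subset k[D]$ be the kernel of the sum map, so that $E$ is dual to $k[D]/k$. For every $H$-orbit
$O\subset D$, the module $k[O]$ maps onto the regular module of a quotient of order $p\geq3$. Hence $I^2k[O]$ is nonzero and contains the sum of the orbit. So
$E^H\subset I^2k[D]\subset IE$, and $E$ has no trivial summand. This proves the claim.

The cases $|D^H|=0$ and $|D^H|=1$ are told apart by the congruence $\dim k[D]/k\equiv|D^H|-1\pmod p$. Thus the stable class of $k[D]/k$ determines $|D^H|$.
\end{proof}

There is also a purely local form of the result.

\begin{corollary}
Consider two faithful actions of an elementary abelian $p$-group on the $k$-algebra $k[[t]]$. Assume that they are not weakly ramified and that $11m^2<p$ for every upper jump $m$.
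If they are conjugate by a $k$-linear automorphism of $k[[t]]$, then they are conjugate by a $k$-algebra automorphism.
\end{corollary}

\begin{proof}
By \cite{Harbater}, \cite{Katz}, each action is the action at the ramified point of a Harbater--Katz--Gabber cover. Cancelling the constants gives $\mm_P\sim\mm_{P'}$. Lemma \ref{le:local}(2)
with $D=\{P\}$ then gives $V\sim V'$, and Theorem \ref{th:vector} applies.
\end{proof}

\begin{example}
Let $m\geq2$ be prime to $p$, with $11m^2<q$, and take two connected curves of the form (\ref{eq:family}), given by $h$ and $h'$. If their modules are isomorphic, then
$\cS_Q=\cS_{Q'}$ by Theorem \ref{th:vector}. Both equations are $T_1$-normalized, so Proposition \ref{pr:key} gives $h'(x)=h(\zeta x)$ with $\zeta^m=1$. The converse is clear.

When the coefficient of $x^m$ in $h$ is not in $\F_q$, all nontrivial characters have conductor $m$. These curves therefore share their genus and their ramification filtration,
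while their modules depend on $m$ parameters. For $q=p$ and $h=\alpha x^m$ we find the family of \cite{GarnekInd}.
\end{example}

\begin{example}
The bound on the jumps cannot be removed. Let $q=p$ be odd, $G=\F_p^2$ and $\alpha\notin\F_p$. For $\tau\in k$ let $X_\tau$ be the curve
\[
 y_1^p-y_1=x^{p+2},\qquad y_2^p-y_2=\alpha x^{p+2}+x^{p+1}+\tau x .
\]
It has one ramified point, with the single jump $p+2$. We show that all these curves have isomorphic modules of differentials, but pairwise non-isomorphic wild actions.

Let $(y_1,y_2)$ be a solution for $\tau=0$, and let $\eta^p-\eta=\tau x$, so that $\deg_z\eta\leq1$. For $\phi\in K[T_1,T_2]$ of degree less than $p$ in each variable, the rule
$\phi(y_1,y_2)\mapsto\phi(y_1,y_2+\eta)$ defines a $K[G]$-isomorphism between the two completed fields. With $\sigma=(0,1)\in G$, Newton's interpolation formula reads
\[
 \phi(y_1,y_2+\eta)=\sum_{i=0}^{p-1}\binom{\eta}{i}(\sigma-1)^i\phi(y_1,y_2).
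\]
The operator $\sigma-1$ lowers $\deg_z$ by at least $(p+2)/p>1$. So the isomorphism preserves degrees, and it identifies the modules $M_Q$. By the residue theorem
$H^0(X_\tau,\Omega(P))=H^0(X_\tau,\Omega)$. Lemma \ref{le:local}(1) and the equality of the genera now show that the modules of differentials are isomorphic.

Suppose that the wild actions for $\tau$ and $\tau'$ are isomorphic, and write $\wp(a)=a^p-a$. Then there is $\tilde x=\zeta x(1+\varepsilon)$, with $\zeta\in k^\times$ and
$\varepsilon\in x^{-1}\OO_K$, such that both
\[
 A_1=\tilde x^{p+2}-x^{p+2},\qquad A_2=\alpha A_1+\tilde x^{p+1}-x^{p+1}+\tau\tilde x-\tau'x
\]
lie in $\wp(K)$. An element of $\wp(K)$ with pole order less than $2p$ has polar part $c^px^p-cx$ for some $c\in k$. For $A_1$ this gives $\zeta^{p+2}=1$, and it shows that either
$\varepsilon$ begins with a nonzero multiple of $x^{-2}$, or $\varepsilon\in x^{-p-2}\OO_K$. The coefficient of $x^{p+1}$ in $A_2$ then gives $\zeta=1$. In the first case $A_2$ has a
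nonzero term in $x^{p-1}$, which is impossible. In the second case the polar part of $A_2$ is $(\tau-\tau')x$. Hence $\tau=\tau'$.
\end{example}

\end{document}
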